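# Stable Flattening of Multiparameter Hierarchical Clusterings via Linear Programming Duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rolle and Scoccola asked how to stably extract a single clustering from degree-Rips or kernel linkage without restricting to a one-parameter slice. We answer this question for hierarchical clusterings with any number of parameters. We replace the number of long bars in a barcode by the value of a linear program, and read off a clustering from its optimal solutions. The construction is canonical, runs in polynomial time, is stable under interleavings, and recovers the persistence-based flattening in the one-parameter case. For degree-Rips, we prove a sampling theorem that holds in every metric space and tolerates adversarial outliers, a recovery theorem for clusters of unrelated scales and dimensions, and a consistency theorem. We also show that slices cannot achieve this: there are planar distributions with arbitrarily many pairs of clusters, all of which our method recovers, while every slice separates at most one pair.

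## 1 Introduction

Let $\mu$ be a compactly supported probability measure on a metric space, such as the empirical measure of a data set. For $s,k>0$, call $x\in\operatorname{supp}\mu$ a *vertex at* $(s,k)$ if the open ball $B(x,s)$ has mass at least $k$. Join two vertices when their distance is at most $s$. The connected components form a clustering $\mathrm{DR}(\mu)(s,k)$. Clusters grow and merge as $s$ increases and $k$ decreases, and the whole family is the *degree-Rips* hierarchical clustering. For a data set, it records the output of DBSCAN* for every choice of parameters.

Rolle and Scoccola (2024) proved that degree-Rips is stable. To get a single clustering, they restrict it to a line in the parameter space, called a *slice*, and flatten the resulting dendrogram using a gap in its barcode. The user must choose the slice, and whatever the slice misses is lost. In their Section 8, they ask for a stable flattening that needs no slice. The difficulty is that clusters at incomparable parameters can overlap without being nested, so there is neither a dendrogram nor a barcode.

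We start from a description of the barcode that does not need a dendrogram. Call a cluster *$t$-old* if it contains a cluster that was present at time $t$ earlier. With one parameter, the number of bars longer than $t$ is the largest number of disjoint $t$-old clusters, and also the smallest number of points meeting all $t$-old clusters. With several parameters these two numbers differ, and both are NP-hard to compute. Their fractional versions still agree, and we denote the common value by $\mathsf N_H(t)$. We show that, wherever $\mathsf N_H$ is constant, complementary slackness determines a clustering, and interleavings preserve it.

Our main contributions are the following.

- We define a polynomial-time flattening of multiparameter hierarchical clusterings that extends the persistence-based flattening.
- We prove that it is stable, with constants independent of the number of parameters and points.
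- We prove finite-sample and consistency results for the flattening of degree-Rips.
- We prove that it finds cluster structure that no slice contains.

### 1.1 Flattening

A *gap* of $H$ is a maximal interval on which $\mathsf N_H$ is constant.

**Result A** (Propositions 4 and 5, Corollary 7). *Let $H$ be a $p$-parameter hierarchical clustering of a finite set, and let $I=[\tau,\sigma]$ lie in a gap. There is a canonical clustering $\mathsf F(H,I)$, whose clusters have weights that are at least one and sum to $\mathsf N_H(\tau)$. Every $\tau$-old cluster of $H$, at every parameter, meets one of them. Both $\mathsf N_H$ and $\mathsf F(H,I)$ are computable in polynomial time. For $p=1$, they give the bar lengths and the persistence-based flattening.*

A weight greater than one marks a part of the data that different parameters divide in conflicting ways. Some such provision is necessary (Example 8).

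### 1.2 Stability

**Result B** (Theorem 10, Corollary 12). *Let $H$ and $E$ be $\varepsilon$-interleaved with respect to a correspondence. Then $\mathsf N_E(t+2\varepsilon)\le \mathsf N_H(t)$. If $[\tau,\sigma]$ lies in a gap of $H$ and has length at least $4\varepsilon$, the correspondence induces a surjection*
$$\mathsf F(H,[\tau,\sigma])\to\mathsf F(E,[\tau+2\varepsilon,\sigma-2\varepsilon])$$
*under which weights add. If $\varepsilon<\ell/(8q)$, every gap of length $\ell$ and value $q$ contains an interval at which the flattenings of $H$ and of all such $E$ are in weight-preserving bijection.*

### 1.3 Consistency

We apply the flattening to degree-Rips in logarithmic coordinates, where it is invariant under rescaling the metric.

**Result C** (Theorems 14, 15 and 17). *In any metric space, logarithmic degree-Rips of an $n$-sample, truncated at mass of order $(\log n)/n$, is within $\log 8$ of that of the population with high probability. Its flattening recovers well-separated homogeneous clusters of unrelated diameters, masses and dimensions, even when denser filaments join them. With an additional upper cutoff on the mass, it is consistent for every continuous positive density on a closed manifold.*

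**Result D** (Theorem 16). *For every $b$, there is a planar distribution with $b$ pairs of clusters for which, with probability tending to one, the flattening recovers all $2b$ clusters and every slice of degree-Rips separates at most one pair.*

Result D includes non-linear slices and slices chosen after seeing the data.

### 1.4 Related Work

Flattening by a gap in the barcode originates with ToMATo (Chazal et al., 2013). Rolle and Scoccola (2024) give the one-parameter version that we extend.

The closest multiparameter method is that of Shiebler (2021), who selects disjoint clusters by a binary integer program weighted by a measure on the parameter space. The view of flattening as a packing problem appears there. That paper proves functoriality rather than stability, and leaves efficient computation open. ToMAToMP (Andrianirina and Carrière, 2026) runs ToMATo on a family of lines and takes a vote. Its guarantee assumes a gap common to all the lines, which then all see the same number of prominent clusters. We assume nothing about individual slices. Jardine (2020) and Adamyk (2021) study the layers of a multiparameter hierarchical clustering.

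The function $\mathsf N_H$ is similar in spirit to the feature counting invariant of Scolamiero et al. (2017), which is NP-hard to compute (Gäfvert and Chachólski, 2017). Brüstle et al. (2025) give a different extension of the bar count. These are invariants of persistence modules, whereas $\mathsf N_H$ uses the underlying points.

Fractional packings and transversals are classical (Lovász, 1975). Taking the union of the supports of all optimal solutions goes back to Goldman and Tucker (1956), and our decomposition of that union is analogous to that of Dulmage and Mendelsohn (1958). The tripling of radii in Theorem 14 is the device used by Blumberg and Lesnick (2024) in their robustness theorem for degree-Rips.

## 2 Counting Persistent Clusters

We follow the conventions of Rolle and Scoccola (2024, Section 2). A **clustering** of a set $X$ is a set of disjoint non-empty subsets. A **$p$-parameter hierarchical clustering** (HC) assigns a clustering $H(r)$ to each $r\in\mathbb R^p$, so that for $r\le r'$ each cluster of $H(r)$ lies in a cluster of $H(r')$. We assume $H$ is not constantly empty. For $t\in\mathbb R$ we write $r+t$ for $r+(t,\dots,t)$.

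Let $E$ be an HC of $Y$, and let $R\subseteq X\times Y$ be a correspondence, meaning that both projections are surjective. Then $H$ and $E$ are **$\varepsilon$-interleaved with respect to $R$** if, for every $C\in H(r)$, the set $R(C)$ lies in a cluster of $E(r+\varepsilon)$, and symmetrically.

**Definition 1.** A **node** of $H$ is a pair $c=(r,C)$ with $C\in H(r)$. For $t\ge0$, let $c(t)$ be the cluster of $H(r+t)$ containing $C$. The sets $c(t)$ are the **$t$-old clusters** of $H$.

For a finitely supported function $m\ge0$, we write $m(A)$ for its sum over $A$ and $|m|$ for its total sum.

**Definition 2.** A **transversal at $t$** is a finitely supported $m:X\to\mathbb R_{\ge0}$ with $m(c(t))\ge1$ for every node $c$. A **packing at $t$** is a finitely supported function $w\ge0$ on nodes with $\sum_{c:\,x\in c(t)}w(c)\le1$ for every $x\in X$. The **cluster count** is
$$\mathsf N_H(t)=\inf\{|m| : m\text{ is a transversal at }t\}.$$

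The function $\mathsf N_H$ is non-increasing. If $\tau\le\sigma$, $m$ is a transversal at $\tau$, and $w$ is a packing at $\sigma$, then
$$|w|\;\le\;\sum_c w(c)\,m(c(\tau))\;\le\;\sum_c w(c)\,m(c(\sigma))\;=\;\sum_x m(x)\!\!\sum_{c:\,x\in c(\sigma)}\!\!w(c)\;\le\;|m|.\tag{1}$$

If $X$ is finite, there are finitely many $t$-old clusters. By linear programming duality (Schrijver, 1986), $\mathsf N_H(t)$ is then attained both by a transversal and by a packing. In this case $\mathsf N_H$ takes finitely many values, so there are finitely many gaps.

## 3 Flattening

### 3.1 The Definition of the Flattening

**Definition 3.** Let $I=[\tau,\sigma]$ with $0\le\tau\le\sigma$. A **certificate** for $I$ is a pair $(m,w)$, where $m$ is a transversal at $\tau$, $w$ is a packing at $\sigma$, and $|m|=|w|$. Suppose one exists.

A point $x$ is **core** if $m(x)>0$ in some certificate. A node $c$ is **tight** if $w(c)>0$ in some certificate. Join two core points if both lie in $c(\tau)$ for some tight node $c$. The **flattening** $\mathsf F(H,I)$ is the set of connected components of this graph.

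A tight node $c$ **belongs to** $K\in\mathsf F(H,I)$ if $c(\tau)$ meets $K$. The **basin** $U(K)$ is the union of the sets $c(\tau)$ over the tight nodes belonging to $K$.

By (1), a certificate forces $\mathsf N_H=|m|$ on $I$. Conversely, if $X$ is finite, every interval $[\tau,\sigma]$ in a gap has a certificate. In particular, $\mathsf F(H,\{t\})$ is then defined for every $t\ge 0$.

**Proposition 4.** *Let $(m,w)$ be any certificate for $I$.*

1. *If $c$ is tight, then $m(c(\tau))=m(c(\sigma))=1$, and $c(\tau)$ and $c(\sigma)$ contain the same core points.*
2. *If $x$ is core, then $\sum_{c:\,x\in c(\tau)}w(c)=1$.*
3. *For $K\in\mathsf F(H,I)$, the **weight** $m(K)$ does not depend on the certificate. The weights are at least one and sum to $\mathsf N_H(\tau)$.*
4. *Every $\tau$-old cluster meets a cluster of $\mathsf F(H,I)$.*
5. *We have $K\subseteq U(K)$. If $c$ belongs to $K$, then $c(\sigma)$ meets no other cluster of $\mathsf F(H,I)$.*

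*Proof.* If $(m',w')$ is another certificate, then (1) gives $|w|\le|m'|=|w'|\le|m|$. So $(m,w')$ and $(m',w)$ are certificates too. For every certificate, all inequalities in (1) are equalities. This proves parts 1 and 2, and part 5 follows from them. It also follows that each tight node belongs to exactly one cluster, and that
$$m(K)=\sum_{x\in K}m(x)\sum_{c:\,x\in c(\tau)}w(c)=\sum_{c\text{ belongs to }K}w(c).$$
The left side does not involve $w$ and the right side does not involve $m$, so neither depends on the certificate. Some tight node belongs to $K$, so $m(K)\ge1$ by part 1. Since $m$ is a transversal supported on core points, the weights sum to $|m|$ and part 4 holds. ∎

Part 4 says that no persistent feature of $H$ is missed, wherever it occurs in the parameter space. Part 5 says that each output cluster is covered by clusters of $H$ that avoid all other output clusters until age $\sigma$. As with the border points of DBSCAN, a non-core point may lie in several basins.

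### 3.2 Computation

A *grid* is given by finitely many rational values on each axis. Its cells are the products of these values and the open intervals they cut out. We assume that $H$ is constant on the cells of a grid and is given by listing its values. Degree-Rips of a finite metric space has such a description of polynomial size.

**Proposition 5.** *For finite $X$, the function $\mathsf N_H$ can be computed in polynomial time. So can the clusters, weights and basins of $\mathsf F(H,I)$, for any rational interval $I$ in a gap.*

The proof is in Appendix A.1. The relaxation is essential here. Given non-empty sets $S_1,\dots,S_J\subseteq X$, put $t_j(r)=\min(r_1-2j,\,r_2+2j)$. Let $H(r)$ be empty if all $t_j(r)$ are negative, let it be $\{S_j\}$ if $0\le t_j(r)<1$ and the others are negative, and let it be $\{X\}$ otherwise. The $\frac12$-old clusters are $X$ and the $S_j$. So the integer versions of Definition 2 contain the hitting set and set packing problems.

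### 3.3 The One-Parameter Case

Call an inclusion-minimal $t$-old cluster a **$t$-peak**.

**Proposition 6.** *Suppose that, for $t\in\{\tau,\sigma\}$, any two $t$-old clusters are nested or disjoint, each contains a $t$-peak, and there are exactly $q<\infty$ $t$-peaks. Then $\mathsf N_H=q$ on $I=[\tau,\sigma]$, and $\mathsf F(H,I)$ consists of the $\tau$-peaks, each with weight one.*

*Proof.* Distinct $t$-peaks are disjoint. Choosing any one point in each $\tau$-peak, and one node for each $\sigma$-peak, gives a certificate of mass $q$. A transversal of mass $q$ has mass one on each $\tau$-peak and vanishes elsewhere. So the core points are exactly the points of the $\tau$-peaks.

If $c$ is tight, then $m(c(\tau))=1$, so $c(\tau)$ contains one peak and is disjoint from the others. Every peak arises this way, by Proposition 4(2). ∎

For $p=1$, the $t$-old clusters are the clusters of the pruning $H_{\ge t}$ of Rolle and Scoccola (2024, Sections 5 and 6). Suppose $X$ is finite and $t>0$ is not the length of a bar. They show that $H_{\ge t}$ has one leaf for each bar longer than $t$. The underlying sets of these leaves form their persistence-based flattening.

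**Corollary 7.** *In this situation, $\mathsf N_H(t)$ is the number of bars longer than $t$, and the basins of $\mathsf F(H,\{t\})$ are the clusters of the persistence-based flattening.*

*Proof.* Proposition 6 applies with $\tau=\sigma=t$. A node $c$ is tight exactly when $c(t)$ contains a single peak, since such a node can replace the node of that peak in the packing. A cluster of $H_{\ge t}$ lies on a leaf exactly when it does not contain two disjoint clusters of $H_{\ge t}$, that is, when it contains a single peak. The clusters containing only a given peak form one leaf. ∎

### 3.4 Conflicting Clusters

With one parameter, all weights are one and clusters never merge inside a gap. This cannot be required with two parameters.

**Example 8.** Let $X=\{1,2,3,4\}$, with *rows* $\{1,2\},\{3,4\}$ and *columns* $\{1,3\},\{2,4\}$. Let $t_1,t_2$ be as in Section 3.2. For $a,b\in[0,1]$, define
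$$H_{a,b}(r)=\begin{cases}\emptyset& t_1,t_2<0,\\ \text{the rows}&0\le t_1<a,\ t_2<0,\\ \text{the columns}&0\le t_2<b,\ t_1<0,\\ \{X\}&\text{otherwise.}\end{cases}$$
This family is continuous in the interleaving distance. Along the path $\max(a,b)=1$ from $(1,0)$ to $(0,1)$, the interval $[0,1)$ remains a gap with value two. At one end the only proper clusters are the rows, and at the other end they are the columns.

Every $H_{a,b}$ is invariant under the Klein four-group, which acts transitively on $X$. A rule that ignores the labels of the points and returns two clusters must therefore return a partition into two pairs. If it returns the rows at one end and the columns at the other, it jumps between two such partitions somewhere on the path.

For $\sigma<1$, the flattening $\mathsf F(H_{1,b},[\tau,\sigma])$ consists of the rows if $b\le\sigma$. If $b>\sigma$, it is the single cluster $X$, with weight two.

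## 4 Stability

### 4.1 Stability of the Flattening

We prove stability under a hypothesis weaker than interleaving with respect to a correspondence. It is modeled on the compatible maps of Morozov et al. (2013), and it will let us handle outliers.

**Definition 9.** Let $H$ and $E$ be $p$-parameter HCs of $X$ and $Y$. Functions $\varphi:X\to Y$ and $\psi:Y\to X$ are **$\varepsilon$-compatible** if the following holds, together with the symmetric condition. For each node $c=(r,C)$ of $H$, the set $\varphi(C)$ lies in a cluster $D\in E(r+\varepsilon)$, and $\psi\varphi(C)\subseteq c(2\varepsilon)$. We write $\varphi c$ for the node $(r+\varepsilon,D)$.

For all $t\ge0$ we have
$$\varphi(c(t))\subseteq(\varphi c)(t),\qquad \psi\big((\varphi c)(t)\big)\subseteq c(t+2\varepsilon),\tag{2}$$
and symmetrically. In each case the left side lies in a single cluster at the relevant parameter, and it meets the right side.

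If $H$ and $E$ are $\varepsilon$-interleaved with respect to $R$, then any $\varphi,\psi$ with graphs in $R$ are $\varepsilon$-compatible, and the node $\varphi c$ does not depend on this choice. So (2) also holds with the images under $\varphi$ and $\psi$ replaced by the images under $R$ and $R^{-1}$.

**Theorem 10.** *Let $\varphi,\psi$ be $\varepsilon$-compatible. Then $\mathsf N_E(t+2\varepsilon)\le\mathsf N_H(t)$ for all $t\ge 0$.*

*Suppose $I=[\tau,\sigma]$ has a certificate for $H$, and $I'=[\tau',\sigma']$ satisfies $\tau+2\varepsilon\le\tau'\le\sigma'\le\sigma-2\varepsilon$. Then $I'$ has a certificate for $E$, and there is a surjection $\Phi:\mathsf F(H,I)\to\mathsf F(E,I')$ with*
$$\varphi(K)\subseteq\Phi(K),\qquad \varphi(U(K))\subseteq U(\Phi(K)).$$
*The weight of each cluster of $\mathsf F(E,I')$ is the sum of the weights of its preimages. For an interleaving with respect to $R$, the inclusions hold with $R$ in place of $\varphi$.*

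*Proof.* Let $m$ be a transversal of $H$ at $\tau$, and let $e$ be a node of $E$. By (2), $\varphi$ maps $(\psi e)(\tau)$ into $e(\tau+2\varepsilon)$. Hence the pushforward $\varphi_*m$ is a transversal at $\tau+2\varepsilon$, and also at $\tau'$. This proves the first claim.

Let $w$ be a packing of $H$ at $\sigma$, and push it forward along $c\mapsto\varphi c$. If $y\in(\varphi c)(\sigma')$, then $\psi(y)\in c(\sigma)$ by (2). The constraint for $\varphi_*w$ at $y$ thus follows from the constraint for $w$ at $\psi(y)$. So $\varphi_*w$ is a packing at $\sigma'$.

Pushforwards preserve total mass, so they take certificates to certificates. Therefore $\varphi$ takes core points to core points and tight nodes to tight nodes. Since $\varphi(c(\tau))\subseteq(\varphi c)(\tau')$, it takes each $K$ into a single cluster $\Phi(K)$, and $U(K)$ into the basin of that cluster.

For $L\in\mathsf F(E,I')$ we have $\varphi_*m(L)=\sum_{\Phi(K)=L}m(K)$. This is the claim about weights. Weights are positive, so $\Phi$ is surjective. Finally, $\Phi$ is determined by $c\mapsto\varphi c$, so it does not depend on the choice of $\varphi$ within $R$. ∎

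The case $E=H$, $\varepsilon=0$ shows that shrinking $I$ can only enlarge and merge clusters. When no merging occurs, we get a bijection. For $\delta\in\mathbb R$, write $I^{\delta}=[\tau-\delta,\sigma+\delta]$.

**Definition 11.** Let $\delta\ge0$. The interval $I$ is **$\delta$-robust** for $H$ if $I^\delta$ has a certificate, $I^{-\delta}$ is non-empty, and $\mathsf F(H,I^\delta)$ and $\mathsf F(H,I^{-\delta})$ have the same number of clusters. We then label the clusters for $I^\delta$, $I$ and $I^{-\delta}$ so that $K_i^{\delta}\subseteq K_i\subseteq K_i^{-\delta}$.

Robustness can be checked in polynomial time, by Proposition 5.

**Corollary 12.**

1. *Let $I$ be $\delta$-robust for $H$, and let $\varphi,\psi$ be $\varepsilon$-compatible with $2\varepsilon\le\delta$. There is a weight-preserving bijection $K_i\mapsto L_i$ from $\mathsf F(H,I)$ to $\mathsf F(E,I)$ with*
$$\varphi(K_i^{\delta})\subseteq L_i,\qquad\psi(L_i)\subseteq K_i^{-\delta}.$$
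*The same inclusions hold for basins.*
2. *Let $X$ be finite, and suppose $\mathsf N_H=q$ on an interval of length $\ell$. For every $0\le\delta<\ell/(4q)$, this interval contains a $\delta$-robust interval.*

*Proof.* Theorem 10 gives surjections
$$\mathsf F(H,I^\delta)\to\mathsf F(E,I)\to\mathsf F(H,I^{-\delta}).$$
The outer sets have the same finite size, so both maps are bijections. It remains to see that the composite preserves labels. Let $x\in K_i^\delta$, and take a node $c$, tight for $I^\delta$, with $x\in c(\tau-\delta)$. By (2), both $x$ and $\psi\varphi(x)$ lie in $c(\tau+\delta)$. For $I^{-\delta}$, these points are core and $c$ is tight, so $\psi\varphi(x)\in K_i^{-\delta}$.

For part 2, consider the intervals centered at the midpoint with half-lengths $2j\delta$, for $0\le j\le\lfloor q\rfloor$. Their numbers of clusters form a monotone sequence of $\lfloor q\rfloor+1$ integers between $1$ and $\lfloor q\rfloor$. Two consecutive terms agree, and the interval halfway between them is $\delta$-robust. ∎

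Rolle and Scoccola (2024, Section 3.1) prove that degree-Rips is $2$-Lipschitz from the Gromov–Hausdorff–Prokhorov distance to the correspondence-interleaving distance, and that kernel linkage is uniformly continuous. So Corollary 12 applies to both. For degree-Rips, a $\delta$-robust flattening survives every perturbation of Gromov–Hausdorff–Prokhorov size less than $\delta/4$.

### 4.2 Stability of Individual Clusters

Complicated structure in one part of the data may prevent $\mathsf N_H$ from having a long gap. The next result shows that this does not affect a cluster that is itself unambiguous. It is proved in Appendix A.2.

**Proposition 13.** *Let $c$ be a node of $H$, let $z\in X$, and let $t\ge\delta\ge0$. Suppose that every node $e$ with $e(t)\cap c(t+\delta)\ne\emptyset$ satisfies one of the following:*

- *$z\in e(t-\delta)$;*
- *$e(t-\delta)$ contains a $(t+\delta)$-old cluster disjoint from $c(t+\delta)$.*

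*Let $E$ be an HC of a finite set that is $\delta/2$-interleaved with $H$ with respect to $R$. Then $\mathsf F(E,\{t\})$ has a cluster $L$ of weight one with $R(z)\subseteq L$ and $R^{-1}(L)\subseteq c(t+\delta)$.*

## 5 Consistency

### 5.1 Sampling in an Arbitrary Metric Space

For $0<\kappa\le1$, define **logarithmic degree-Rips** by
$$\mathrm D_\kappa(\mu)(u,v)=\begin{cases}\mathrm{DR}(\mu)(e^u,e^{-v})&\text{if }e^{-v}\ge\kappa,\\ \{\operatorname{supp}\mu\}&\text{otherwise.}\end{cases}$$
We continue to name parameters by $(s,k)=(e^u,e^{-v})$. Waiting for time $t$ now replaces $(s,k)$ by $(e^ts,e^{-t}k)$. Rescaling the metric only translates $u$, so it does not change the flattening.

**Theorem 14.** *Let $\mu$ be a compactly supported probability measure on a metric space $Z$. Let $0<\xi<1$ and $64\log(2n^2/\xi)/n\le\kappa\le1$. With probability at least $1-\xi$, an i.i.d. $n$-sample of $\mu$ has the following property.*

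*Replace at most $\kappa n/8$ sample points by arbitrary points of $Z$, and let $\nu$ be the resulting empirical measure. Then nearest-point maps between $\operatorname{supp}\mu$ and $\operatorname{supp}\nu$ are $(\log8)$-compatible for $\mathrm D_\kappa(\mu)$ and $\mathrm D_\kappa(\nu)$.*

The proof is in Appendix A.3. Compatibility is symmetric, so Corollary 12 applies in both directions. In particular, a $(2\log 8)$-robust flattening observed in the data matches a flattening of the population, whatever the distribution and dimension.

### 5.2 Clusters at Unrelated Scales

Let $\alpha\ge1$. A finite measure $\lambda$ with compact connected support $A$ is **$\alpha$-homogeneous** if
$$\lambda(B(x,s))\le\alpha\,\lambda(B(y,\alpha s))\quad\text{for all }x,y\in A,\ s>0.$$
The uniform measure on a Euclidean ball of any dimension is $2$-homogeneous, since $B(y,2s)\cap A$ contains either $A$ or a full ball of radius $s$.

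Consider a probability measure $\mu=\mu_1+\dots+\mu_J$, where each $\mu_j$ is $\alpha$-homogeneous with support $A_j$. The pieces $A_1,\dots,A_q$ are the clusters, and we fix points $z_i\in A_i$ for $i\le q$. The other pieces are filaments, sheets or background, which may be much denser than the clusters at small scales. Put $\beta=\alpha\max(3,J)$, let $\Lambda\ge\beta^2$, and assume:

- **(M1)** Each $A_j$ with $j>q$ contains at least two of the points $z_i$.
- **(M2)** For each $i\le q$ there are $s_i,k_i,h_i>0$ with $\mu(B(z_i,s_i))\ge k_i\ge\Lambda\kappa$, such that $\mu(B(y,\Lambda s_i))<k_i/\Lambda$ whenever $y\in\operatorname{supp}\mu$ and $h_i\le d(y,A_i)\le h_i+\Lambda s_i$.
- **(M3)** We have $d(A_i,A_j)\ge h_i+h_j$ for distinct $i,j\le q$.

Condition (M2) says that each cluster stands out from its surroundings at some parameter of its own. These parameters need not be comparable. Let $W_i=\{y\in\operatorname{supp}\mu: d(y,A_i)<h_i\}$. By (M3), these sets are disjoint.

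**Theorem 15.**

1. *If $\tau\ge\log\beta$ and $\tau+\log\beta\le\sigma\le\log\Lambda$, then $\mathsf F(\mathrm D_\kappa(\mu),[\tau,\sigma])$ consists of $q$ clusters $K_i$ of weight one, with $A_i\subseteq K_i\subseteq W_i$.*
2. *Suppose $\Lambda\ge8^8\beta^2$, and let $I=[\log(8^2\beta),\log(8^6\beta^2)]$. On the event of Theorem 14, $\mathsf F(\mathrm D_\kappa(\nu),I)$ consists of $q$ clusters $L_i$ of weight one, with*
$$A_i\cap\operatorname{supp}\nu\subseteq L_i,\qquad L_i\cap\operatorname{supp}\mu\subseteq W_i.$$

*Proof.* Let $x$ be a vertex at $(s,k)$. Some $j$ has $\mu_j(B(x,s))\ge k/J$, so there is $a\in A_j\cap B(x,s)$ with $\mu_j(B(a,2s))\ge k/J$. By homogeneity, every $y$ with $d(y,A_j)<s$ satisfies $\mu(B(y,3\alpha s))\ge k/(\alpha J)$. Since $A_j$ is connected, we obtain:

(∗) *There is $j$ such that $\{y\in\operatorname{supp}\mu:d(y,A_j)<s\}$ contains $x$ and lies in a single cluster at $(\beta s,k/\beta)$.*

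In particular, every $\tau$-old cluster contains a whole piece. By (M1), unit masses at $z_1,\dots,z_q$ form a transversal at $\tau$. This remains true if any one $z_i$ is replaced by another point of $A_i$.

Let $c_i$ be the node containing $z_i$ at $(s_i,k_i)$. A chain with steps at most $\Lambda s_i$ that leaves $W_i$ must visit the shell in (M2), which contains no vertex at $(\Lambda s_i,k_i/\Lambda)$. Thus $c_i(\sigma)\subseteq W_i$, and the $c_i$ form a packing at $\sigma$.

These are certificates of mass $q$. So every point of $A_i$ is core, for $i\le q$. By Proposition 4(2), every core point lies in some $c_i(\tau)$. To prove part 1, it remains to show that no tight node joins core points of two different sets $W_i$. We may assume $q\ge2$.

Let $c$ be tight. By Proposition 4(1), $c(\sigma)$ contains exactly one of the $z_i$, say $z_1$. Hence $c(\tau)$ is not the whole support, and is a cluster of $\mathrm{DR}(\mu)$ at its parameter $(s,k)$. Apply (∗) to each of its points. The resulting piece lies in $c(\sigma)$, so by (M1) it must be $A_1$. Therefore
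$$c(\tau)\subseteq\{y\in\operatorname{supp}\mu:d(y,A_1)<s\}\subseteq c(\sigma).$$
Suppose $c(\tau)$ contains a core point $y\in W_j$ with $j\ne1$. Then $s>d(y,A_1)>h_1$ by (M3), so $c(\sigma)\supseteq W_1$. A certificate with $m(y)>0$ now gives
$$m(c(\sigma))\ge m(c_1(\tau))+m(y)>1,$$
contradicting Proposition 4(1). This proves part 1.

For part 2, take $\delta=2\log8$. Both $I^\delta$ and $I^{-\delta}$ satisfy the hypotheses of part 1, so $I$ is $\delta$-robust. Apply Corollary 12, noting that nearest-point maps fix the points common to the two supports. ∎

With the smallest permitted $\kappa$, condition (M2) asks for $O(\beta^2\log(n/\xi))$ expected sample points per cluster. This does not depend on the diameters, masses or dimensions of the pieces.

### 5.3 Comparison with Slices

A *slice* of degree-Rips is its restriction to a curve along which $s$ is non-decreasing and $k$ is non-increasing. Examples include $\lambda$-linkage and the hierarchy underlying HDBSCAN (Campello et al., 2013). A slice **separates** two sets if, at one of its parameters, their sample points are contained in two distinct clusters. This is the requirement in Hartigan consistency.

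**Theorem 16.** *For every $b\ge1$, there are a probability measure on $\mathbb R^2$, $b$ pairs of discs, and an interval $I$ such that the following hold with probability tending to one. Here $\mu_n$ is the empirical measure of an $n$-sample and $\kappa=n^{-3/4}$.*

1. *The flattening $\mathsf F(\mathrm D_\kappa(\mu_n),I)$ has exactly $2b$ clusters, each containing all sample points of one disc.*
2. *Every slice of $\mathrm{DR}(\mu_n)$ separates at most one of the $b$ pairs.*

Each pair of discs is joined by a filament. It can be separated only when $s$ and $k$ are both proportional to its size, and pairs of very different sizes then require incomparable parameters. The proof is in Appendix A.3.

### 5.4 Consistency for Densities

Let $f$ be a continuous positive density on a closed connected Riemannian manifold $M$ of dimension $d\ge1$. Let $T(r)$ be the set of connected components of $\{f\ge e^{-(d+1)r}\}$. This is the density-contour HC on a logarithmic scale.

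Choose $\kappa=\kappa_n$ and $\kappa'=\kappa'_n$ with
$$n\kappa/\log n\to\infty,\qquad\kappa'/\kappa\to\infty,\qquad\kappa'\to0.$$
Let $X_n$ be an $n$-sample, and let $H_n$ be $\mathrm D_\kappa(\mu_n)$, modified to be empty when $k>\kappa'$. No length scale or dimension enters the definition of $H_n$.

**Theorem 17.** *Let $0<\tau<\sigma$, and suppose $\mathsf N_T=q$ on a neighborhood of $I=[\tau,\sigma]$. Fix a sufficiently small $\delta>0$. With probability tending to one, $\mathsf F(H_n,I)$ consists of $q$ clusters $L_i$ of weight one, with*
$$P_i(\tau-\delta)\cap X_n\subseteq L_i\subseteq P_i(\tau+\delta),$$
*where $P_1(t),\dots,P_q(t)$ are the $t$-peaks of $T$.*

The proof is in Appendix A.3.

## 6 Conclusions

Flattening a hierarchical clustering does not require a dendrogram. The duality between packing old clusters and hitting them is enough, and it is available for any number of parameters.

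Some limitations remain. The count $\mathsf N_H$ includes disjoint clusters at incomparable parameters, so a peak that drifts with the scale by more than its own width is counted more than once. The count need not have a long gap, in which case our guarantee for larger perturbations is Proposition 13. The constants in Theorems 14 and 15 are not optimized, and we have not evaluated the method on data. It would be useful to know whether the linear programs for degree-Rips can be solved in near-quadratic time.

## Appendix A. Missing Details

### A.1 Details from Section 3

*Proof of Proposition 5.* Let $G$ be the number of cells. For a node $c=(r,C)$, the pair $(c(\tau),c(\sigma))$ is determined by $C$ and the cells containing $r$, $r+\tau$ and $r+\sigma$. An axis with $g$ grid values has $2g+1$ cells and admits at most $6g+1\le(2g+1)^2$ such triples. So there are at most $G^2|X|$ pairs, and we can list them.

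Identify nodes that give the same pair. The certificates then form a rational polytope of polynomial description size. Maximizing each coordinate over it, which takes polynomial time (Schrijver, 1986), finds the core points and the tight nodes. A graph search then gives the clusters and basins, and any certificate gives the weights.

The family of $t$-old clusters changes only when $t$ is a difference of two grid values on one axis. Solving one linear program at each such value, and one in each complementary interval, gives $\mathsf N_H$. ∎

### A.2 Details from Section 4

*Proof of Proposition 13.* Let $Y$ be the set underlying $E$, choose $\varphi,\psi$ in $R$, and put $D=(\varphi c)(t)$. By (2), $R^{-1}(D)\subseteq c(t+\delta)$.

We first show that every $t$-old cluster $g(t)$ of $E$ that meets $D$ contains either $R(z)$ or a $t$-old cluster disjoint from $D$. Let $e=\psi g$. By (2), $e(t)$ meets $c(t+\delta)$, and $R(e(t-\delta))\subseteq g(t)$. If $z\in e(t-\delta)$, then $R(z)\subseteq g(t)$. Otherwise $e(t-\delta)$ contains some $e'(t+\delta)$ disjoint from $c(t+\delta)$. Then $D'=(\varphi e')(t)$ satisfies $R^{-1}(D')\subseteq e'(t+\delta)$. So $D'\subseteq g(t)$ and $D'\cap D=\emptyset$, as required. Taking $g=\varphi c$ shows that $R(z)\subseteq D$.

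By averaging, choose an optimal transversal $m$ of $E$ at $t$ that is positive on all core points. Fix $y\in R(z)$. Let $m'$ agree with $m$ outside $D$ and be a unit mass at $y$ on $D$. By the previous paragraph, $m'$ is a transversal. Since $m(D)\ge1$, it is optimal. Hence $m(D)=1$ and $y$ is core.

Let $g$ be tight, and suppose $g(t)$ contains a core point of $D$. Since $m(g(t))=1$, it contains no $t$-old cluster disjoint from $D$. So it contains $y$. Since $m'(g(t))=1$, it contains no core point outside $D$. Every core point lies in $g(t)$ for some tight $g$. Therefore the core points of $D$ form a single cluster $L$, of weight $m(D)=1$. ∎

### A.3 Details from Section 5

*Proof of Theorem 14.* We first prove that, with probability at least $1-\xi$, the following hold for all permitted $\nu$ and all $z\in Z$, $s>0$ and $k\ge\kappa$:
$$\mu(B(z,s))\ge k\ \Rightarrow\ \nu(B(z,3s))\ge k/8,\qquad \nu(B(z,s))\ge k\ \Rightarrow\ \mu(B(z,3s))\ge k/8.\tag{3}$$

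Let $\mu_n$ be the empirical measure of the uncorrupted sample $x_1,\dots,x_n$. It differs from $\nu$ by at most $\kappa/8$ on every set. Consider the *levels* $a=2^j\kappa/8\le1$, for integers $j\ge0$. Each satisfies $na\ge1$, and there are at most $n$ of them. Let $\rho_a(y)$ be the least radius at which the closed ball $\bar B$ around $y$ has $\mu$-mass at least $a$.

Call $y\in\operatorname{supp}\mu$ *bad at level $a$* if $\mu_n(\bar B(y,\rho_a(y)))<a/2$. By Chernoff's bound, a fixed point is bad with probability at most $e^{-na/8}$. By Fubini's theorem and Markov's inequality, the bad points have $\mu$-mass less than $a$, except with probability $ne^{-na/8}$.

The open ball $B(x_i,\rho_a(x_i))$ has $\mu$-mass at most $a$. Conditioning on $x_i$, it contains at least $2na$ other sample points with probability at most $e^{-na/3}$. So all these balls have $\mu_n$-mass less than $3a$, except with probability $ne^{-na/3}$.

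Both conclusions hold at all levels, except with probability $2n^2e^{-n\kappa/64}\le\xi$. Assume that they hold.

If $\mu(B(z,s))\ge k$, choose a level $a\in(k/2,k]$. The ball contains a point $y\in\operatorname{supp}\mu$ that is not bad, and $\rho_a(y)\le2s$. So $\mu_n(B(z,3s))\ge a/2>k/4$. This gives the first implication in (3).

If $\nu(B(z,s))\ge k$, then $\mu_n(B(z,s))\ge7k/8$, and the ball contains some $x_i$. Choose a level $a\in[k/8,k/4)$. If $\mu(B(z,3s))<a$, then $\rho_a(x_i)>2s$, and so $\mu_n(B(z,s))<3a<3k/4$. This is a contradiction, and the second implication follows.

Now let $\varphi:\operatorname{supp}\mu\to\operatorname{supp}\nu$ and $\psi:\operatorname{supp}\nu\to\operatorname{supp}\mu$ be nearest-point maps, and consider a node of $\mathrm D_\kappa(\mu)$ at $(s,k)$. If $k<8\kappa$, the conditions of Definition 9 are automatic. Otherwise, let $y$ be a vertex at $(s,k)$. By (3), $d(y,\varphi y)<3s$ and $\nu(B(\varphi y,6s))\ge k/8$. Adjacent vertices have images within $7s$ of each other. So $\varphi$ maps clusters at $(s,k)$ into clusters at $(8s,k/8)$.

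Also $d(y,\psi\varphi y)<6s$, so $\psi\varphi y$ is a vertex at $(8s,k/8)$ in the same cluster as $y$. Since (3) is symmetric, the same argument applies with $\mu$ and $\nu$ exchanged. ∎

*Proof of Theorem 16.* Put $\alpha=2$, $J=3b$, $\beta=6b$, $\Lambda=8^8\beta^2$ and $\theta=1/(4\Lambda^2)$. A *dumbbell of size $\ell$* consists of a segment of length $\ell$, with length measure, and two discs of radius $\theta\ell$ centered at its endpoints, each with uniform measure of mass $\ell$.

Let $c_0=\theta^2/41472$ and $0<\gamma<c_0/24$. Place dumbbells of sizes $\gamma,\dots,\gamma^b$ at mutual distances greater than $10$. Divide by the total mass $S$ to obtain $\mu$.

For a disc in a dumbbell of size $\ell$, let $z_i$ be its center, and take $s_i=\theta\ell$, $k_i=\ell/S$ and $h_i=\ell/4$. A ball of radius $\Lambda s_i=\ell/(4\Lambda)$ centered in the shell of (M2) meets only the segment. Its mass is therefore at most $k_i/(2\Lambda)$. So (M1)–(M3) hold for large $n$. Part 1 follows from Theorem 15, with $\xi=1/n$.

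For part 2, the following hold with probability tending to one.

- (a) The implications (3) hold with $\nu=\mu_n$.
- (b) Every subinterval of length $n^{-3/4}$ of every segment contains a sample point.
- (c) Each disc contains a sample point at distance greater than $\theta\ell/2$ from its segment, with no other sample point within $n^{-2/3}$.

Statement (b) follows from a union bound over $O(n^{3/4})$ intervals, each empty with probability $e^{-\Omega(n^{1/4})}$. For (c), take the first sample point in that part of the disc. Its expected number of neighbors within $n^{-2/3}$ is $O(n^{-1/3})$.

Assume (a)–(c), and let $n$ be large. Suppose the discs of the dumbbell of size $\ell$ are separated at $(s,k)$. Then $s<2\ell$. Let $x$ be the point given by (c) for one of these discs. It shares a cluster with another sample point, so $s>n^{-2/3}$.

By (b), the sample points on the segment form a chain between the discs with steps less than $s$. So one of them, say $y$, is not a vertex. Since $\mu(B(y,s/3))\ge s/(3S)\ge\kappa$, statement (a) gives
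$$k>\mu_n(B(y,s))\ge s/(24S)\ge\kappa.$$

The point $x$ is a vertex, so (a) also gives $\mu(B(x,3s))\ge k/8$. This ball meets only one dumbbell, whence $Sk\le24\ell$. If $3s\le\theta\ell/2$, the ball meets only the disc. In that case
$$s/192<Sk/8\le9s^2/(\theta^2\ell),$$
and so $s>\theta^2\ell/1728$. The same lower bound holds trivially if $3s>\theta\ell/2$.

Thus both $s$ and $Sk$ lie in $[c_0\ell,24\ell]$. If a smaller dumbbell is separated at $(s',k')$, the choice of $\gamma$ gives $s'<s$ and $k'<k$. No slice contains both parameters. ∎

*Proof of Theorem 17.* We first check that Proposition 6 applies to $T$. Let $t>0$, and let $x$ maximize $f$ on a $t$-old cluster. The component of $x$ in $\{f\ge f(x)e^{-(d+1)t}\}$ is a $t$-old cluster inside the given one. It is minimal, because a smaller $t$-old cluster would contain a point where $f>f(x)$. By uniform continuity of $\log f$, each $t$-old cluster contains a ball whose radius depends only on $f$ and $t$. So there are finitely many $t$-peaks.

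Let $\omega$ be the volume of the unit ball of $\mathbb R^d$, and write $\rho=k/(\omega s^d)$. Define a two-parameter HC $G_n$ of $M$, in logarithmic coordinates, as follows. It is empty for $k>\kappa'$, it is $\{M\}$ for $k<\kappa$, and otherwise it consists of the components of $\{f\ge\rho\}$.

Waiting for time $t$ multiplies $\rho$ by $e^{-(d+1)t}$. So $G_n$ and $T$ have the same $t$-old clusters for $t\le\log(\kappa'/\kappa)$. By Proposition 6, for small $\delta$ and large $n$, the interval $I$ is $\delta$-robust for $G_n$, with $K_i^{\pm\delta}=P_i(\tau\mp\delta)$.

By Corollary 12, it suffices to show that a nearest-point map $\varphi:M\to X_n$ and the inclusion $X_n\to M$ are $\delta/2$-compatible, with probability tending to one. Put $\eta=\min(1/3,\delta/4)$, $f_0=\min f$ and $f_1=\max f$.

Consider first the parameters with $\kappa\le k\le\kappa'$ and $f_0/2\le\rho\le2f_1$. Uniformly over them, $s\to0$ and $ns^d/\log n\to\infty$. With probability tending to one, all these radii satisfy the following.

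- (a) For every $x\in X_n$, the ratio $\mu_n(B(x,s))/(\omega s^df(x))$ lies in $[e^{-\eta},e^{\eta}]$.
- (b) Every point of $M$ is within $\eta s$ of $X_n$.
- (c) The values of $\log f$ at points within distance $s$ differ by at most $\eta$.

For (a), small balls have volume $(1+o(1))\omega s^d$ uniformly. Apply Chernoff's bound to each sample point and each radius in a fine geometric grid of size $O(\log n)$, and use monotonicity in $s$. For (b), cover $M$ by $O(1/\kappa)$ sufficiently small balls of mass $\Omega(\kappa)$ and take a union bound. Statement (c) is uniform continuity.

By (a), vertices at $(s,k)$ satisfy $f\ge\rho e^{-\eta}$. By (c), shortest paths between adjacent vertices stay in $\{f\ge\rho e^{-2\eta}\}$. So each cluster of $H_n$ lies in a cluster of $G_n$ after time $2\eta\le\delta/2$.

Conversely, let $C$ be a component of $\{f\ge\rho\}$. For $y\in C$, the point $\varphi y$ is a vertex at $(s,ke^{-2\eta})$, and a shortest path joins it to $y$ within $\{f\ge\rho e^{-\eta}\}$. Any two points of $C$ are joined by a chain in $C$ with steps at most $s/3$. The image of this chain under $\varphi$ has steps at most $s$. Since $\varphi$ fixes $X_n$, this verifies Definition 9 at these parameters.

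Finally, both HCs are empty at $\rho=2f_1$, and each consists of its whole underlying set at $\rho=f_0/2$. By monotonicity in $s$, the same is true beyond these values. Definition 9 is immediate there, and also when $k\notin[\kappa,\kappa']$. ∎
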